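\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spin}{\mathfrak s}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\HMhat}{\widehat{HM}}
\newcommand{\HMto}{\check{HM}}

\begin{document}

\title{Knot Floer homology and one surgery determine a torus knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using holomorphic curves and ribbon concordance, we prove that a knot in $S^3$ which has the knot Floer homology of a torus knot, and shares one nontrivial Dehn surgery with it, is that torus knot. The slope is arbitrary. The same method gives sharp genus bounds for integral small Seifert fibered L-space surgeries, with equality only for iterated torus knots. It also identifies the knot in nineteen entries of Gu's list of finite surgeries.
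\end{abstract}

\maketitle

\section{Introduction}

One may ask whether a given 3-manifold is a surgery on a knot in $S^3$, and if it is, on which knots. For spherical space forms the first question has been answered with Heegaard Floer homology. Greene \cite{GreeneLens} treated lens spaces, Li and Ni \cite{LiNi} half-integral surgeries, and Gu \cite{Gu} integral surgeries of type $\mathbf T$, $\mathbf O$ and $\mathbf I$. Prism manifolds are treated in \cite{Prism} and its sequels. These results have a common form: there is a list of knots, and any knot with such a surgery shares the surgery and the knot Floer homology with a knot on the list.

The second question asks whether it must then \emph{be} the listed knot. For lens spaces this is the Berge conjecture, and for the types $\mathbf T$, $\mathbf O$, $\mathbf I$ it is \cite[Conjecture 1.3]{Gu}. The Berge conjecture is known for slopes at least $4g-1$ \cite{Baker}, for tunnel number one \cite{LMP}, and for genus at most five \cite{SS}; see also \cite{Guo}.

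The gap is present even when the listed knot is a torus knot $T$. Knot Floer homology alone detects $T_{2,3}$ and $T_{2,5}$ \cite{Ghiggini,FRW}, but as far as we know it has not been shown to detect any other nontrivial torus knot, mirrors aside. A surgery alone characterizes a positive $T$ when the slope is large \cite{NZ}, in fact at least $4g(T)+4$ \cite{NiExc}, and for all but finitely many non-integral slopes \cite{McCoy}. Guo \cite{Guo} has added three lens space slopes. Our main result is that the two pieces of data together always suffice. All homeomorphisms between closed manifolds below preserve orientation.

\begin{thm}\label{main}
Let $T$ be a nontrivial torus knot and let $r\in\Q$. Suppose that $K\subset S^3$ has the same bigraded knot Floer homology as $T$, and that $S^3_r(K)\cong S^3_r(T)$. Then $K=T$.

If $T$ is positive and $r>2g(T)-1$, the first hypothesis may be weakened to $\Delta_K=\Delta_T$.
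\end{thm}

The proof goes through contact geometry. If $K$ is fibered and $r>0$, the dual knot is the binding of a rational open book on $S^3_r(K)$, and also on $-S^3_r(K)$. Let $\xi^+_r$ and $\xi^-_r$ be the contact structures that these support \cite{BEV}. A contact structure is \emph{Milnor fillable} if it is the field of complex tangencies on the link of a normal surface singularity \cite{CNP}.

\begin{thm}\label{contact}
Let $K$ be an L-space knot of genus $g$ and let $r>2g-1$. Assume that $K$ is hyperbolic or that $S^3_r(K)$ is atoroidal. If $\xi_r^-$ is Milnor fillable, or if $r>2g$ and $\xi^+_r$ is Milnor fillable, then $K$ is an iterated torus knot.
\end{thm}

On a small Seifert fibered L-space, Milnor fillability can be read off from the genus.

\begin{thm}\label{genus}
Let $K$ have genus $g\ge1$ and let $p\geq 2g$ be an integer. Suppose that $Y=S^3_p(K)$ is a lens space, or an L-space that is Seifert fibered over $S^2$ with three singular fibers. Let $W$ be the minimal negative definite plumbing bounded by $Y$ or $-Y$, with $n$ vertices and canonical class $k_W$. Then
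\begin{align*}
(p-2g)^2&\ \ge\ p\,(k_W^2+n+1) &&\text{if }\partial W=Y,\\
(p+2-2g)^2&\ \le\ p\,(9-n-k_W^2) &&\text{if }\partial W=-Y.
\end{align*}
If equality holds, then $K$ is an iterated torus knot.
\end{thm}

\begin{cor}\label{finite}
Let $(p,\widetilde K)$ be one of the twelve torus knot entries in Gu's table of torus and satellite knots, or one of the seven cable entries in Table \ref{table} below. A knot with the same $p$-surgery and knot Floer homology as $\widetilde K$ is $\widetilde K$.
\end{cor}

We do not settle the remaining entries of Gu's tables, nor the Berge conjecture. By Theorem \ref{contact}, the hyperbolic entries give contact structures that are not Milnor fillable, so our argument does not apply to them.

The idea is to join the dual knot to the link of a curve germ in the singularity by a holomorphic annulus. By the maximum principle this annulus is a ribbon concordance, and a ribbon concordance between fibered knots of equal genus is trivial. That last step is Gordon's \cite[Lemma 3.4]{Gordon}; see \cite{BakerConc} for its use with tight fibered knots. Our symplectic handles are of the kind introduced by Gay \cite{Gay}, and closed manifolds like ours occur in the study of rational cuspidal curves \cite{GS}. The use of action to force a curve through a chosen Reeb orbit is borrowed from embedded contact homology \cite{Hutchings}.

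\section{Preliminaries on L-space knots and plumbings}\label{prelim}

An \emph{L-space knot} is a nontrivial knot with a positive L-space surgery. Such a knot $K$ is fibered and prime, its open book supports the standard contact structure on $S^3$, and $\widehat{HFK}(K)$ has rank at most one in each Alexander grading \cite{OSlens,NiFibered,HeddenPos,Krcatovich}. The manifold $S^3_r(K)$ is an L-space exactly when $r\ge 2g-1$.

The torsion coefficients of $K$ satisfy $t_{g-1}=1$ and $t_g=0$. Consider a Spin$^c$ structure on the trace of $N$-surgery whose first Chern class takes the value $c$ on a generator, with $|c|\le N$. The correction term of its restriction to the boundary is \cite{OSrat}
\begin{equation}\label{dformula}
d(S^3_N(K),\spin)=\frac{c^2-N}{4N}-2t_{(N-|c|)/2}.
\end{equation}

\begin{lem}\label{fixed}
Let $K$ be an L-space knot that is hyperbolic or has an atoroidal nontrivial surgery. For each $\kappa\in(0,1)$, its monodromy has an area-preserving representative with no fixed points that twists a collar of the boundary by $\kappa$ turns.
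\end{lem}

\begin{proof}
Let $F$ be the fiber. An essential torus in the exterior compresses after the atoroidal surgery. Hence $K$ is a nontrivial braid or a cable in the solid torus that it bounds \cite{GabaiST,Scharlemann}, and the winding number is at least two. So $F$ meets each companion exterior in at least two components, which the monodromy permutes cyclically. The Nielsen--Thurston representative therefore has no fixed points outside the piece $F_0$ containing $\partial F$, and is not the identity on $F_0$.

Interior fixed points in $F_0$ would be essential Nielsen classes \cite{JG}. There are none, since by \cite{NiFixed} the monodromy is freely isotopic to a map without fixed points. The fractional Dehn twist coefficient $c$ is positive \cite{HKM} and at most $1/2$ \cite{KR}.

Now smooth the map, preserving area, as in \cite{CC}. Near $\partial F$ it is the rotation by $c$ turns, composed in the pseudo-Anosov case with a Hamiltonian flow that preserves each sector between prongs. Cutting off this Hamiltonian creates no fixed points. Finally, interpolate the rotation angle from $c$ to $\kappa$ within $(0,1)$.
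\end{proof}

By a \emph{plumbing} $W$ we mean a negative definite tree of spheres $E_v$, $n$ in number, with all $E_v^2\le-2$. Put $p=|H_1(\partial W)|$. The canonical class is defined by $k_W\cdot E_v=-E_v^2-2\geq 0$. The inverse of the intersection matrix has all entries in $\frac1p\Z_{<0}$.

If $\partial W$ is an L-space or $W$ is star-shaped, then $W$ is \emph{sharp}. This means that each Spin$^c$ structure $\spin$ on $\partial W$ has an extension with $c_1^2+n=4d(\partial W,\spin)$. Moreover, the minimal resolution of a singularity whose link is an L-space is a plumbing. See \cite{OSplumb,Nem1,Nem2}.

Let $\alpha_v\subset\partial W$ be the boundary of a disk transverse to $E_v$. Let $G_v=\sum_w\mu_wE_w$ be the rational class with $G_v\cdot E_w=-\delta_{vw}$, and put
\[
x_v=\mu_v+\sum_w\mu_w(\deg w-2).
\]
The exterior of $\alpha_v$ is a graph manifold. It fibers over the circle, with a fiber bounded by $p\alpha_v$ and of Euler characteristic $-px_v$ \cite[\S11]{EN}.

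For a rational class $G$ put $f(G)=k_W\cdot G-G^2$. The identity $1=-G_v\cdot\sum_w E_w$ gives
\begin{equation}\label{f}
f(G_v)=1+x_v,\qquad\text{and clearly}\qquad f(G+G')=f(G)+f(G')-2\,G\cdot G'.
\end{equation}

\begin{lem}\label{xv}
We have $x_v\ge-1/p$. If $W$ is star-shaped with three legs, of determinants $o_1\le o_2\le o_3$, then $px_v\ge o_1o_2-o_1-o_2$.
\end{lem}

\begin{proof}
If $x_v<0$, the fiber consists of disks. Then $\alpha_v$ is a core of a lens space, and $x_v=-1/p$.

For the second claim, let $\mu_0$ be the coefficient of the central vertex. Then $x_v$ is $\mu_0+\mu_v$ minus the coefficients of the three end vertices. The end of a leg $j$ not containing $v$ has coefficient $\mu_0/o_j$.

Suppose $v$ lies on leg $i$, and let $\nu\geq1$ be the determinant of the part of the leg beyond $v$. The end of that leg has coefficient $\mu_v/\nu$, and $\mu_0=\nu o_jo_k/p$, where $j,k$ are the other legs. So $px_v\ge o_jo_k-o_j-o_k$. If $v$ is central, then $\mu_0=o_1o_2o_3/p$, and $px_v=o_1o_2o_3(2-\sum 1/o_i)$ is larger still.
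\end{proof}

\begin{prop}\label{class}
Let $W$ be a plumbing that is linear or star-shaped with three legs. Every tight contact structure $\xi$ on $\partial W$ is induced by a Stein structure $J$ coming from a Legendrian realization of the plumbing link. We have $c_1(J)^2\ge k_W^2$, and if equality holds then $\xi$ is Milnor fillable.
\end{prop}

\begin{proof}
The first statement is due to Giroux and Honda for lens spaces \cite{Giroux,Honda}, to Wu for central weight at most $-3$ \cite{Wu}, and to Ghiggini for L-spaces of central weight $-2$ \cite[Theorem 1.3]{GhigginiTight}. In the remaining case every tight structure has negative twisting \cite{Wu}, and these are classified by Cavallo and Matkovi\v c \cite{CM}.

The rotation numbers are bounded in absolute value by $k_W\cdot E_v$, and the inverse of the intersection matrix has negative entries. So $c_1(J)^2\ge k_W^2$, with equality only for $c_1(J)=\pm k_W$. The two resulting contact structures are conjugate. The tight structure on the link of a singularity with resolution $W$ is one of them, by its $d_3$-invariant. The complex conjugate singularity gives the other.
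\end{proof}

\section{The strategy of our proof}\label{strategy}

Throughout Sections \ref{strategy}--\ref{ribbon}, $K$ is an L-space knot of genus $g$, and $Y=S^3_r(K)$ with $r=p/q$. We assume that $K$ is hyperbolic or $Y$ is atoroidal. We fix a sign $\eps$, and assume $r>2g$ if $\eps=+$ and $r\ge1$ if $\eps=-$. Put
\[
x=\frac{2g-1}{p}.
\]

\subsection*{Contact forms}
Let $M$ be the exterior of $K$ if $\eps=+$, and of its mirror if $\eps=-$. Let $\theta\colon M\to\R/\Z$ be the fibration, with fiber $F$. Take coordinates $(z,\theta)$ on $\partial M$ in which $(1,0)$ is $\partial F$ and $(0,1)$ is the meridian. Filling along $m=(\eps q,p)$ gives $\eps Y$. We call the core of the filling $K'$.

Choose an area-preserving monodromy whose suspension flow is $\partial_\theta+\kappa\partial_z$ near $\partial M$. Any real $\kappa$ can be arranged. Since $H^2(M)=0$, the suspended area form is $d\beta$ for a 1-form $\beta$. We may assume
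\[
\beta=P\,dz-\kappa(P-1)\,d\theta
\]
near $\partial M$, where $P\le1$ is a collar coordinate. Extend $M$ by the same formula over $P\geq1$. On the product with $\R_s$, put $\Lambda=\beta+s\,d\theta$. Then $d\Lambda$ is symplectic. The region $P\geq1$ is toric, with $\Lambda=P\,dz+Q\,d\theta$ and $Q=s-\kappa(P-1)$. The circle in the class $v=(v_1,v_2)$ has moment map $h_v=v_1P+v_2Q$.

Suppose $\eps q<\kappa p$, and let $A$ be large. The restriction of $\Lambda$ to $s=A$ is a contact form, and $h_m$ decreases to zero along this level. Collapsing the $m$-circles where $h_m=0$ gives a contact form $\lambda$ on $\eps Y$. Its Reeb field is transverse to the pages and tangent to $K'$, so $\ker\lambda=\xi^\eps_r$. The action of $K'$ is
\[
\cA=\rho\,(A+\kappa),\qquad\text{where }\rho=\frac1{\kappa p-\eps q}.
\]

The rational self-linking number of $K'$ is $-\chi(F)/p=x$. If a surface $u$ in a 4-manifold has boundary $\pm K'$, write $\bar u=u\mp F/p$ for the resulting rational class. For a holomorphic $u$ with normalization $\Sigma$ and $\delta\geq0$ double points, counted as usual, the relative adjunction formula reads
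\begin{equation}\label{adj}
c_1\cdot\bar u=\chi(\Sigma)+\bar u^2-2\delta\pm x.
\end{equation}
The upper sign is for a convex boundary and the lower for a concave one.

\subsection*{Handles}
Let $m'=(\eps q',p')$ satisfy $\eps(qp'-q'p)=1$, where either $p',q'>0$ or $m'=(0,\eps)$. Then $-m'$ is a longitude of $K'$. Choose $\kappa$ so that also $\eps q'<\kappa p'$, and let $\eta>0$ be small.

Define $H(m,m')$ from the slab $A\le s\le A+1$ by symplectic cuts in its toric part, keeping
\[
h_m\ge0,\qquad h_{m'}\ge-\cA-\eta .
\]
This is a 2-handle cobordism with concave boundary $(\eps Y,\lambda)$ at $s=A$. Its core $D$ lies over the edge $h_m=0$. It is a symplectic disk of area $\eta$ with boundary $-K'$.

Near $s=A+1$, the form $\Lambda+\frac{\cA+\eta}{p'}d\theta$ is a smooth primitive of the symplectic form. There are two cases.
\begin{itemize}
\item If $p'>0$, this boundary is convex. It carries $\xi^\eps_{p'/q'}$, which is the standard $S^3$ when $m'=(0,1)$.
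\item If $m'=(0,-1)$, then $q=1$, $\kappa<0$ and $\rho>1$. The primitive restricts to $\beta-(\cA+\eta-A-1)\,d\theta$, with a large negative coefficient of $d\theta$. So this boundary is concave, and its contact form is adapted to the open book of $K$ itself. It is the standard $S^3$.
\end{itemize}
The disk $D$ has a disjoint push-off with boundary in the class $m'$. With \eqref{adj} and Stokes' theorem, this gives
\begin{equation}\label{handle}
\bar D^2=-\frac{p'}p,\qquad c_1\cdot\bar D=1-\frac{p'}p-x,\qquad\omega(\bar D)=\cA+\eta .
\end{equation}

\subsection*{The cap}
If $r$ is an integer, take $m'=(0,\eps)$. Otherwise let $p'/q'$ be the larger Farey parent of $r$ when $\eps=+$, and the smaller one when $\eps=-$. Repeat until $(0,\eps)$ is reached, and stack the handles, rescaling and inserting pieces of symplectization. If $\eps=-$, fill the last boundary with a starshaped domain in $\mathbb C^2$. If $\eps=+$, cap it with the complement of such a domain in $\CP^2$.

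The result is a concave filling $X=X_r$ of $(\eps Y,\xi^\eps_r)$, with $b_1=0$ and $b^+=1$. For an integer $N$, the cap $X_N$ is the trace of $N$-surgery on $K$ if $\eps=-$, and is the connected sum of $\CP^2$ with the reversed trace if $\eps=+$. By \eqref{handle}, the numbers $c_1^2$, $\chi$ and $\sigma$ of $X$ depend only on $\eps$, $r$ and $g$.

From now on $\lambda$, $D$, $\cA$ and $m'$ refer to the lowest handle of $X$. For that handle we take $\kappa$ irrational, with $\kappa>2$ if $\eps=+$ and $-1/(2p)<\kappa<0$ if $\eps=-$. When $\eps=-$ and $q=1$, we use the mirror of the monodromy in Lemma \ref{fixed}. In every case $\rho<p-p'$.

\begin{lem}\label{action}
For large $A$ and $\eta<1$, the only nonempty Reeb orbit set of $\lambda$ that is homologous to $K'$ and has action at most $\cA+\eta$ is $K'$ itself.
\end{lem}

\begin{proof}
Since $\kappa$ is irrational, every simple orbit other than $K'$ lies in $M$. An orbit set in $M$ of degree $j$ under $\theta$ has action at least $j(A-C)$, where $C$ is independent of $A$. So an orbit set that contains $K'$ and anything else has too much action.

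Identify $H_1(\eps Y)$ with $\Z/p$ by the degree. Then $[K']=-p'$, so an orbit set in $M$ in this class has $j\equiv-p'$. This forces $j\ge p-p'$, because the only other possibility is $j=1$ with $p'=-1$, and in that case the monodromy has no fixed points. Since $\rho<p-p'$, the action exceeds $\cA+1$ for large $A$.
\end{proof}

Let $\spin_D$ be the canonical Spin$^c$ structure of $X$, twisted by $PD[D]$.

\begin{lem}\label{blowup}
Let $N\geq1$ be an integer with $\eps(r-N)>0$. There is a negative definite symplectic cobordism $V$ from $\xi^\eps_N$ to $\xi_r^\eps$ such that $V\cup X$ is diffeomorphic to a blow-up of $X_N$. Moreover $\spin_D$ extends to a Spin$^c$ structure that is canonical on $X_N$ and whose $c_1$ is $\pm1$ on each exceptional class.
\end{lem}

\begin{proof}
Two handles $H(v,v+w)$ and $H(v+w,w)$ together form the blow-up of $H(v,w)$, as one sees by cutting off the corner. The exceptional sphere is the union of the cocore of the first and the core of the second. It is symplectic, and \eqref{handle} shows that the first Chern classes correspond as they do under a symplectic blow-up.

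Put $m''=m-m'$. Let $V$ consist of handles along a monotone Farey path from $(\eps,N)$ to $m''$, followed by $H(m'',m)$. It is negative definite by \eqref{handle}. The last handle and $H(m,m')$ contain an exceptional sphere $\Sigma$ with $\Sigma\cap X=D$. Twist the canonical Spin$^c$ structure of $V\cup X$ by $PD[\Sigma]$. This extends $\spin_D$ and has $c_1\cdot\Sigma=-1$.

Blowing down $\Sigma$ leaves the canonical structure on a cap built from a monotone Farey path from $(\eps,N)$ to $(0,\eps)$. These two vectors form a basis, so the path arises from them by repeatedly inserting sums of neighbors. That cap is therefore a blow-up of $X_N$.
\end{proof}

\begin{lem}\label{tight}
The contact structure $\xi^\eps_r$ is tight. So are both $\xi^\pm_N$ for every integer $N\ge2g$.
\end{lem}

\begin{proof}
For $N\ge2g$ the dual knot is Floer simple \cite{HeddenBerge}. The contact invariant of a rational open book is the image of the generator in the lowest filtration level \cite[Theorem 1]{HP}. So it is nonzero for both $\xi^\pm_N$. The same is then true of the monopole contact invariant \cite{CGH,TaubesV}.

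Apply Lemma \ref{blowup} with $N=2g$ if $\eps=+$, and with $N$ large if $\eps=-$. The map induced by $V$ sends the invariant of $\xi^\eps_r$ to that of $\xi^\eps_N$ \cite{Echeverria}. So the former is nonzero.
\end{proof}

\subsection*{The filling}
For the rest of Sections \ref{strategy}--\ref{ribbon}, assume that $\xi^\eps_r$ is Milnor fillable. Assume also that the minimal resolution $W$ of the singularity is a plumbing, and that either $Y$ is an L-space or $W$ is star-shaped with three legs. Let $\cE=\bigcup E_v$.

\begin{lem}\label{filling}
There are a symplectic form $\omega$, a tame almost complex structure $J$ and a function $\psi\geq 0$ on $W$ with the following properties.
\begin{enumerate}
\item Near $\cE=\psi^{-1}(0)$, $J$ is the complex structure of the resolution.
\item Away from $\cE$, $\psi$ is strictly plurisubharmonic and has no critical points.
\item In a collar of $\partial W$ with coordinate $t$, we have $\omega=d(e^t\lambda)$, $\psi$ is a function of $t$, $J$ preserves $\ker\lambda$, and $J\partial_t$ is the Reeb field.
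\end{enumerate}
\end{lem}

\begin{proof}
Start with a small Milnor ball and the squared distance to the singular point. Attach a collar, and extend $J$ so that each level is $J$-convex and $J$ has the form (3) near the boundary. This is possible because the contact structures agree, and given the contact structures on the levels, the remaining choices are contractible.

A sufficiently convex function $\psi$ of the level is plurisubharmonic \cite[Chapter 2]{CE}. We can take it to be $Ce^t+C'$ near the boundary. The form $-d(d\psi\circ J)$ tames $J$ away from $\cE$. Add a small multiple of a closed $(1,1)$-form that is supported near $\cE$ and positive along it, and divide by $C$.
\end{proof}

Let $Z=W\cup X$. This is a closed symplectic manifold with $b_1=0$ and $b^+=1$. Write $c_1=c_1(Z)$. Everything below one of its separating contact hypersurfaces may be scaled by an arbitrarily small constant, after inserting a piece of symplectization.

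Our theorems follow from two propositions.

\begin{prop}\label{exists}
There is a class $E\in H_2(Z)$ that restricts to $[D]\in H_2(X,\partial X)$ and is represented by a holomorphic subvariety for every tame almost complex structure.
\end{prop}

\begin{prop}\label{rigid}
Suppose that either
\begin{enumerate}
\item[(a)] $x<1$, or
\item[(b)] $g\ge3$, and $W$ has three legs with $2g-1\le o_1o_2-o_1-o_2$.
\end{enumerate}
Then $K$ is an iterated torus knot.
\end{prop}

For Proposition \ref{exists}, write $SW(E)$ for the Seiberg--Witten invariant, in the chamber of $\omega$, of the canonical Spin$^c$ structure twisted by $E$. If $SW(E)\ne0$, then $E$ has a holomorphic representative for every tame structure \cite{Taubes}; see \cite[\S2]{Zhang}. So it suffices to find an extension of $\spin_D$ over $Z$ with nonzero invariant. We do this in the next two sections, and prove Proposition \ref{rigid} in Section \ref{ribbon}.

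\section{The case when $r$ is large}

In this section we prove Proposition \ref{exists} when $r\ge2g-2$. This includes every case with $\eps=+$.

For a cap $X$ of a rational homology sphere $Y'$, and a Spin$^c$ structure $\spin$ on $X$, put
\[
I(X,\spin)=\frac{c_1(\spin)^2-2\chi(X)-3\sigma(X)}4+d(Y',\spin)-\frac12 .
\]
Since $W$ is sharp, $\spin_D$ has an extension over $Z$ whose Seiberg--Witten moduli space has dimension $I(X,\spin_D)$. Let $E$ be the corresponding class.

\begin{lem}
$I(X,\spin_D)\ge0$.
\end{lem}

\begin{proof}
Apply Lemma \ref{blowup} with $N=2g$ if $\eps=+$, and with $N$ large if $\eps=-$. By the inequality for correction terms along a negative definite cobordism \cite{OSabs}, attaching $V$ does not increase $I$. The blow-ups do not change it. So it suffices to show that $I=0$ for the canonical structure on $X_N$.

If $\eps=-$, then \eqref{handle} gives $c=N+2-2g$. By \eqref{dformula},
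\[
I=\frac{c^2/N-7}4-\frac{c^2-N}{4N}+2t_{g-1}-\frac12=0.
\]
If $\eps=+$, then $|c|=N-2g$, and
\[
I=\frac{9-c^2/N-6}4+\frac{c^2-N}{4N}-2t_g-\frac12=0.\qedhere
\]
\end{proof}

By the wall-crossing formula \cite{LiLiu}, at least one of $SW(E)$ and $SW(-c_1-E)$ is nonzero. It remains to choose the scales so that $\omega(c_1+E)>0$. Then the class $-c_1-E$ has negative area and no holomorphic representative, so $SW(E)\neq0$.

If $\eps=+$, make the $\CP^2$ large. The line class has $c_1+E$ equal to $3$ on it, and its contribution dominates.

If $\eps=-$, let $D=D_1,\dots,D_k$ be the cores of the handles, from bottom to top. The classes $\bar D_i$ form an orthogonal basis of $H_2(X;\Q)$, and $E$ projects to $\bar D_1$. The $i$th handle contributes
\[
\frac{(c_1+E)\cdot\bar D_i}{\bar D_i^2}\ \omega(\bar D_i)
\]
to $\omega(c_1+E)$, where $\omega(\bar D_i)>0$. By rescaling, the highest nonzero contribution can be made to dominate all lower ones and that of $W$.

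By \eqref{handle}, the fraction for the top handle is $\lfloor r\rfloor+2-2g$ if $k>1$, and $r+3-2g$ if $k=1$. This is positive unless $k>1$ and $\lfloor r\rfloor=2g-2$, in which case it is zero.

In that case consider the next handle. It runs from a slope $p_1/q_1=2g-2+1/q_1$, with $q_1\geq2$, to the slope $2g-2$. If $k>2$, the fraction is
\[
\frac{(2g-1)+(2g-2)-p_1}{2g-2},
\]
and if $k=2$ it is larger by $1$. This can be negative when $q_1$ is large, so we use the remaining freedom in the choice of $\omega$.

Let $S=(2g-2)\bar D_k$. It generates the homology of the trace $X_{2g-2}\subset X$, and $(c_1+E)\cdot S=0$. We treat the slopes $2g-2<r<2g-1$ together with the small slopes in the next section, where this vanishing causes no difficulty. Thus the present section proves Proposition \ref{exists} for $r\ge 2g-1$ and for $r=2g-2$.

\section{The case when $r$ is small}

Now let $\eps=-$ and $1\leq r<2g-1$. Then $Y$ is not an L-space, so $W$ is star-shaped. We use monopole Floer homology with $\Z/2$ coefficients \cite{KM}, which is isomorphic to Heegaard Floer homology \cite{KLT}. We regard $X$ minus a ball as a cobordism from $S^3$ to $Y$, and $W$ minus a ball as one from $Y$ to $S^3$. We need the following facts.

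\smallskip
(A) Let $X$ have $b_1=0$ and $b^+=1$, and let its boundary $Y$ be a rational homology sphere. Fix a Spin$^c$ structure $\spin$. A perturbation in either of the two chambers has no reducible solutions. Counting irreducible ones gives a class $y^\pm(X,\spin)\in\HMto(Y)$ with
\[
j_*y^\pm(X,\spin)=\HMhat(X,\spin)(1).
\]
These classes are natural under attaching negative definite cobordisms, and satisfy the blow-up formula. For a closed manifold they give the Seiberg--Witten invariants mod $2$ in the two chambers. This is the map $\overrightarrow{HM}$ of \cite[\S27]{KM} with its composition law; when $b^+=1$ it depends on the chamber. We let $y^+$ denote the class for the chamber of $\omega$.

\smallskip
(B) If $W$ is a star-shaped plumbing and $0\neq y\in\HMto(-\partial W)$, then $\HMto(W,\mathfrak t)(y)\ne0$ for some Spin$^c$ structure $\mathfrak t$. This is the injectivity in \cite[Theorem 1.2]{OSplumb}; for the monopole version see \cite{Dai}.

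\smallskip
By (A) and (B), it suffices to show that $y^+(X,\spin_D)\ne0$. By Lemma \ref{blowup} with $N=2g-1$, this class is mapped by $V$ to $y^+(X_N,\spin_{\rm can})$. So the next lemma completes the proof of Proposition \ref{exists}.

\begin{lem}
If $g\geq2$, then $y^+(X_{2g-1},\spin_{\rm can})\neq0$.
\end{lem}

\begin{proof}
Write $Y_N=S^3_N(K)$, and label Spin$^c$ structures on $X_N$ by the value $c$ of $c_1$ on the generator $S$, oriented so that $\omega(S)>0$. The canonical one has $c=N+2-2g$.

We first record an adjunction inequality. Blow up $X_N$ $N$ times. It then contains $Y_0$, and the Spin$^c$ structure extends so that its value on the capped Seifert surface has absolute value $|c|+N$ and the sign of $c$. If $|c|+N>2g-2$, the Floer groups of $Y_0$ vanish in this Spin$^c$ structure \cite[\S40]{KM}. Stretching along $Y_0$ gives
\begin{equation}\label{vanish}
\HMhat(X_N,c)=0,\qquad\text{and also}\quad y^+(X_N,c)=0\ \text{ if } c<0 .
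\end{equation}
Here we use that the chamber of $\omega$ is the chamber of the unperturbed equations when $c_1$ is negative on the period point.

Now take $N=2g-2$, and consider the exact triangle \cite{KMOS}
\[
\cdots\to\HMhat(S^3)\to\HMhat(Y_{N})\to\HMhat(Y_{N+1})\to\cdots.
\]
The manifold $Y_{N+1}$ is an L-space and $Y_N$ is not. So the $U$-torsion of $\HMhat(Y_N)$ is nonzero and lies in the image of the first map. By \eqref{vanish}, only $c=0$ contributes to that map. Hence $\HMhat(X_N,0)(1)\neq0$, and by (A) the class $y=y^+(X_N,0)$ is nonzero.

Next use the same triangle for $\HMto$. Its first map vanishes, because $b^+(X_N)=1$ and $\HMto(S^3)$ is the image of $\overline{HM}(S^3)$. So $y$ has nonzero image in $\HMto(Y_{N+1})$ for some Spin$^c$ structure on the handle.

The union of $X_N$ and this handle is the blow-up of $X_{N+1}$, and the generator of $H_2(X_N)$ becomes $S-e$, with $e$ the exceptional class. Our Spin$^c$ structure vanishes on $S-e$, so it takes the same odd value $c$ on $S$ and $e$. By the blow-up formula, the image of $y$ is
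\[
U^{(c^2-1)/8}\,y^+(X_{N+1},c).
\]
It vanishes for $c<0$ by \eqref{vanish}.

For $c>0$, its degree is that of the image for $c=1$, lowered by $N(c^2-1)/(4(N+1))$. We compare this degree with the bottom of the tower $\HMto(Y_{N+1})$. For $c=1$ the difference is $I(X_{N+1},1)=2t_{g-1}-2=0$. For $c>1$, replace $c$ by the representative $c_0$ of $\pm c$ modulo $2(N+1)$ with $0<c_0\le N+1$. By \eqref{dformula} the difference is
\[
\frac{c^2-c_0^2}{4(N+1)}+2t_{(N+1-c_0)/2}-2-\frac{c^2-1}4 .
\]
Since $t_{i-1}\le t_i+1$ and $t_{g-1}=1$, we have $2t_{(N+1-c_0)/2}-2\le c_0-1$. So the difference is at most
\[
c_0-1-\frac{c_0^2-1}4-\frac{N(c^2-c_0^2)}{4(N+1)} .
\]
This is negative unless $c=c_0\in\{1,3\}$. For $c=3$ it equals $2t_{g-2}-4$, which is negative because $t_{g-2}=1$ for an L-space knot \cite{HW}.

So the image of $y$ vanishes for all $c\ne1$, and $y^+(X_{N+1},1)\neq0$. This is the canonical structure on $X_{2g-1}$.
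\end{proof}

\section{From holomorphic curves to ribbon concordances}\label{ribbon}

We now prove Proposition \ref{rigid}.

\subsection*{Step 1. The curve passes through $K'$}
Insert a neck $[0,L]\times\eps Y$ between $W$ and $X$. Use the structure $J$ of Lemma \ref{filling} on $W$, the translation invariant one on the neck, and a generic tame one on $X$. Compressing the neck into a collar shows that this structure is tame on $Z$. So Proposition \ref{exists} gives a holomorphic subvariety $u$ in the class $E$, for each integer $L$. The function $\psi$ extends over the neck.

Let $a(t)$ be the integral of $\lambda$ over the slice of $u$ at level $t$ of the neck. It is nonnegative and nondecreasing. Since $u\cap X$ is homologous to $D$, Stokes' theorem gives
\[
a(L)+\int_{u\cap X}\omega=\cA+\eta .
\]
So $a(t)\le\cA+\eta$ everywhere. This bounds the area of $u$ on each unit interval of the neck, and also the integral of $d\lambda$ over the whole neck.

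As $L\to\infty$, we can therefore choose intervals of length $3$ on which the integral of $d\lambda$ tends to zero. By Gromov compactness for currents \cite[\S5]{Hutchings}, a subsequence of these pieces converges to the trivial cylinder over an orbit set $\gamma$. This orbit set is homologous to $K'$ and has action at most $\cA+\eta$. If $p\ge2$ it is nonempty, so $\gamma=K'$ by Lemma \ref{action}.

If $p=1$, then $r=1$, $\eps=-$, and we are in case (b). A component of $u$ that misses $X$ lies in $\cE$, by the maximum principle. A component that meets $X$ represents a positive multiple of $[D]$ there, by the Stokes formula above. So exactly one component $u'$ meets $X$. If $u'$ missed $\cE$, its class would be $\bar D$. But $\bar D^2+c_1\cdot\bar D=4-2g<0$, which is impossible for generic $J$. So $u'$ meets $\cE$ and crosses the neck, and again $\gamma=K'$.

The limit has multiplicity one, so the convergence is smooth on a smaller interval \cite{Allard}. Hence for a large $L$, some slice of $u$ is a knot transversely isotopic to $K'$. Let $u_0$ be the irreducible component bounded by this slice in the part of $Z$ below it. Then $u_0$ meets $\cE$. For $p=1$ we have just seen this. For $p\ge2$ it holds because $K'$ is not null-homologous in $W\setminus\cE$.

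\subsection*{Step 2. The curve is an embedded disk}
Let $h$ be the genus of $u_0$, and put
\[
G=\sum_v(u_0\cdot E_v)\,G_v .
\]
The coefficients are nonnegative and not all zero, and $\bar u_0=-G$. So \eqref{adj} becomes
\begin{equation}\label{count}
x=2h+2\delta+f(G)-1 .
\end{equation}

In case (a) we have $f(G)<2$. By \eqref{f} and Lemma \ref{xv},
\[
f(G_v+G_w)\ge 2\Bigl(1-\frac1p\Bigr)+\frac2p=2,
\]
and adding further terms increases $f$. So $G=G_v$ for some $v$. Then $2h+2\delta=x-x_v\le1$, and so $h=\delta=0$ and $x_v=x$.

In case (b), Lemma \ref{xv} gives $f(G_v)\ge1+x$ for every $v$. By \eqref{count} and \eqref{f}, we again get $G=G_v$, $h=\delta=0$ and $x_v=x$.

Thus $u_0$ is an embedded disk that meets $\cE$ once, transversely. Remove a small sublevel set of $\psi$. What remains of $u_0$ is an embedded annulus $C\subset\eps Y\times[0,1]$, running from $\alpha_v$ at the bottom to $K'$ at the top. The height $\psi$ is strictly subharmonic on $C$. After a small perturbation it is a Morse function with no maxima, so $C$ is a ribbon concordance.

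\subsection*{Step 3. The concordance forces the exteriors to agree}
Let $B$ be the exterior of $C$, and let $M_0$ be the exterior of $\alpha_v$. The inclusions of $M$ and $M_0$ in $B$ are homology equivalences, so all three spaces have $H_1=\Z$. The fiber of $M_0$ is then connected, and its Euler characteristic is $-px_v=1-2g$. So the infinite cyclic covers $\widetilde M$ and $\widetilde M_0$ both have the homotopy type of a wedge of $2g$ circles.

As in \cite{Gordon}, $B$ is built from $M$ with 2- and 3-handles, so $\pi_1M\to\pi_1B$ is onto. It is built from $M_0$ with equal numbers of 1- and 2-handles. The boundary map of $C_*(\widetilde B,\widetilde M_0;\Q)$ is a square matrix over $\Q[t^{\pm1}]$ that is invertible at $t=1$. Hence it is injective, and $H_2(\widetilde B,\widetilde M_0;\Q)=0$.

It follows that $H_2(\widetilde B;\Q)=0$, and that $H_1(\widetilde M_0;\Q)$ injects into $H_1(\widetilde B;\Q)$. Counting dimensions, the surjection $H_1(\widetilde M;\Q)\to H_1(\widetilde B;\Q)$ is an isomorphism.

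By Stallings' theorem \cite{Stallings}, the kernel of $\pi_1\widetilde M\to\pi_1\widetilde B$ lies in every term of the rational lower central series. The group $\pi_1\widetilde M$ is free, so this kernel is trivial. Thus $\pi_1M\cong\pi_1B$.

Since $M$ is aspherical, $B$ retracts onto $M$. Restricting to $M_0$ gives a map $M_0\to M$ that can be taken to be a homeomorphism on the boundary. It has degree $\pm1$, so it is onto on $\pi_1$. It induces a surjection between the fiber groups, which are free of the same rank, so it is an isomorphism on $\pi_1$. By Waldhausen's theorem, $M\cong M_0$.

Hence $M$ is a graph manifold, and $K$ is built from the unknot by cablings and connected sums \cite{GordonSat}. L-space knots are prime, and the companion of a cabled L-space knot is an L-space knot or the unknot \cite{Hom}. So $K$ is an iterated torus knot. \qed

\section{Knots with Seifert fibered surgeries}

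\begin{proof}[Proof of Theorem \ref{contact}]
Here $Y$ is an L-space, so the minimal resolution is a plumbing. Also $x<1$. Apply Proposition \ref{rigid}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{genus}]
Let $\partial W=\eps Y$. If $\eps=+$, then $p>2g$ by \cite[Theorem 1.1]{GreeneCable}. By Lemma \ref{tight} and Proposition \ref{class}, $\xi^\eps_p$ has a Stein filling $(W,J)$. Glue it to $X_p$. The identity $c_1^2=2\chi+3\sigma$ and \eqref{handle} give
\[
9-\frac{(p-2g)^2}p+c_1(J)^2=8-n\quad(\eps=+),\qquad
\frac{(p+2-2g)^2}p+c_1(J)^2=9-n\quad(\eps=-).
\]
The inequalities follow from $c_1(J)^2\ge k_W^2$. In the case of equality $\xi^\eps_p$ is Milnor fillable, and Theorem \ref{contact} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After mirroring, $T=T_{a,b}$ with $2\le a<b$. The Maslov gradings in $\widehat{HFK}(T)$ are distinct, and they force the vertical and horizontal differentials. So $K$ is an L-space knot with $\Delta_K=\Delta_T$. This is also true under the weaker hypothesis when $r>2g-1$, because $Y$ is then an L-space.

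By \cite{Ghiggini,FRW} we may assume $g\ge3$. Then $Y=S^3_r(T)$ is atoroidal. We first show that $K$ is an iterated torus knot.

\smallskip
\emph{The case $r<1$.} Suppose $K$ is hyperbolic. Its degeneracy slope is an integer $d\geq2$ \cite{GabaiProb,HKM}. If $r\neq0$, then $|p-dq|\ge3$, so $Y$ has a genuine lamination \cite{GO}. This is impossible in an atoroidal Seifert manifold \cite{GK}. If $r=0$, the capped monodromy is pseudo-Anosov, and $Y$ is hyperbolic, which is also impossible.

Suppose $K$ is a satellite. Since $Y$ is irreducible and atoroidal, the pattern is a Berge--Gabai knot of winding number $w\ge2$, and $r$ is a slope turning its solid torus into a solid torus \cite{GabaiST,Scharlemann}. Since $K$ is an L-space knot, \cite[Theorem 1.1]{HLV} gives $r\ge w^2-1$, a contradiction. So $K$ is a torus knot.

\smallskip
\emph{The case $r=ab$.} Now $Y$ is a sum of lens spaces, so $K$ is a torus knot or a cable of one \cite{GreeneCable}.

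\smallskip
\emph{The case $r\geq1$, $r\ne ab$.} Let $\eps$ be the sign of $r-ab$. Then $\eps Y$ bounds a plumbing $W$ that is linear or has three legs, of determinants $a$, $b$ and $|abq-p|$. When $r\le2g-1$, the central weight is $-2$.

For the knot $T$, carry out the construction of $\lambda$ with the periodic monodromy and with $\beta$ invariant under the circle action. Then $\kappa=\eps/ab$, which satisfies $\eps q<\kappa p$. The Reeb flow is the Seifert circle action on $\eps Y$. Invariant contact structures transverse to this action are unique up to isotopy, and one of them comes from a weighted homogeneous singularity. So $\xi^\eps_r(T)$ is Milnor fillable.

The structure $\xi^\eps_r(K)$ is tight, so it has a Stein filling $(W,J)$ as in Proposition \ref{class}. The caps for $K$ and $T$ have the same $c_1^2$, $\chi$ and $\sigma$. Comparing the identity $c_1^2=2\chi+3\sigma$ for the two closed manifolds gives $c_1(J)^2=k_W^2$. So $\xi^\eps_r(K)$ is Milnor fillable.

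If $r>2g-1$, then Proposition \ref{rigid}(a) applies. If $r\le2g-1=ab-a-b$, then $abq-p\ge a+b$. So $(o_1,o_2)=(a,b)$, and Proposition \ref{rigid}(b) applies. In both cases $K$ is an iterated torus knot.

\smallskip
If $K$ is a torus knot, its Alexander polynomial shows that $K=T$. It remains to exclude the case that $K$ is the $(\ell,s)$-cable of a nontrivial L-space knot $K_0$, with winding number $s\ge2$. By \cite{Hom}, $\ell>s(2g(K_0)-1)$. Hence $\ell\ge3$ and
\[
2g-1=\ell s-\ell+s(2g(K_0)-1)\le\ell s-1 .
\]
Since $Y$ is atoroidal, $r=\ell s$ or $r=\ell s\pm1/q$ \cite{GordonSat}. A primitive $\ell s$-th root of unity is a root of $\Delta_K=\Delta_T$, so $\ell s$ divides $ab$.

Suppose $\ell s=ab$. Then $Y$ is a lens space or a sum of two. This forces $K_0=T_{c,d}$ and $\ell=scd\pm1$ \cite{GordonSat,CGLS}. A primitive $scd$-th root of unity is then a root of $\Delta_K$. So $scd$ divides $\ell s$, which is absurd.

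Otherwise $ab-a-b\le ab/2-1$, so $a=2$ or $(a,b)=(3,4)$. Normalize Alexander polynomials to have constant term $1$. The cabling formula gives $\Delta_K/(1-t)=1+O(t^3)$, whereas $\Delta_{T_{2,b}}/(1-t)$ contains $t^2$. So $T=T_{3,4}$, and $K$ is the $(3,2)$-cable of the trefoil, with $r=6$ or $r=6\pm1/q$. Then $S^3_r(K)$ is reducible or has singular fibers of orders $2$, $3$, $18q\mp1$. But $S^3_r(T)$ is irreducible and has three singular fibers, one of order $4$. This is a contradiction.
\end{proof}

\section{Summary}

Theorem \ref{main} covers the twelve torus knot entries of Gu's table. Table \ref{table} lists seven cable entries, in her notation: $[\ell,s;c,d]$ is the $(\ell,s)$-cable of $T_{c,d}$. The plumbing $W$ has boundary $\eps S^3_p(\widetilde K)$. We give the negatives of its weights, first for the central vertex and then along each leg, going outward.

\begin{table}[ht]
\caption{Cables for which equality holds in Theorem \ref{genus}}\label{table}
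\begin{tabular}{|c|c|c|c|l|c|c|}
\hline
$p$&$\widetilde K$&$g$&$\eps$&$W$&$n$&$k_W^2$\\ \hline
21&$[11,2;3,2]$&7&$-$&$3;\ (2),(2,2),(2,2)$&6&$-6/7$\\ \hline
27&$[13,2;3,2]$&8&$+$&$3;\ (2),(3),(2,2)$&5&$-41/27$\\ \hline
37&$[19,2;5,2]$&13&$-$&$3;\ (2),(2,2),(2,3)$&6&$-58/37$\\ \hline
43&$[21,2;5,2]$&14&$+$&$3;\ (2),(2,2),(3,2)$&6&$-76/43$\\ \hline
50&$[17,3;3,2]$&19&$-$&$4;\ (2),(2,2),(2,2,2)$&7&$-48/25$\\ \hline
91&$[23,4;3,2]$&37&$-$&$5;\ (2),(2,2),(2,2,2,2)$&8&$-270/91$\\ \hline
101&$[25,4;3,2]$&40&$+$&$5;\ (2),(3),(2,2,2,2)$&7&$-367/101$\\ \hline
\end{tabular}
\end{table}

In each row equality holds in Theorem \ref{genus}. So a knot with the same surgery and genus is an iterated torus knot. The non-hyperbolic knots with finite surgeries are classified \cite{BH,BZ}, and are listed in Gu's table of torus and satellite knots. Each of these seven values of $p$ occurs there only once. This proves Corollary \ref{finite}.

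\end{document}
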